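# Valuations on dp-finite fields from the stabilizer of a type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved that a sufficiently saturated dp-finite field has either finite Morley rank or a non-trivial invariant valuation ring, which can be taken henselian in positive characteristic. We give a short proof that uses no heavy sets, infinitesimals, field topologies or lattice theory. The main point is that if a global type is finitely satisfiable in a model $M$ and invariant under translation by $M$, then its additive stabilizer is a ring.

## 1. Introduction

Fields may carry extra structure, and "definable" allows parameters. We prove the main results of Johnson's paper [J1].

**Theorem 1.** *Let $K$ be an infinite field of finite dp-rank $n$. Let $M\preceq K$, and suppose that $K$ is $|M|^+$-saturated. Then one of the following holds.*

1. *$K$ has Morley rank at most $n$.*
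2. *$K$ has a non-trivial, externally definable, $\operatorname{Aut}(K/A)$-invariant valuation ring $\mathcal O$, where $A$ consists of $M$ and fewer than $n$ further elements. In positive characteristic, $\mathcal O$ is henselian and we may take $A=M$.*

**Theorem 2.** *Every NIP valued field of positive characteristic is henselian.*

**Corollary 3.** *Let $K$ be an infinite pure field of characteristic $p>0$.*

*(a) If $K$ is dp-finite, then it is algebraically closed or has a non-trivial definable henselian valuation.*

*(b) $K$ is dp-finite if and only if $K\equiv\mathbb F_p^{\mathrm{alg}}((t^\Gamma))$ for some $p$-divisible dp-finite ordered abelian group $\Gamma$.*

### Previous proofs

The dp-minimal case is due to Johnson [J0], and the stable case to Halevi and Palacín [HP].

Nearly all the work in [J1] goes into the dichotomy of Theorem 1. Sections 3–6 of that paper develop broad and heavy sets and construct a group of infinitesimals. Section 8 bounds the indices $[H:H^{00}]$ uniformly. Sections 9–10 extract a valuation from a modular lattice of subgroups. Section 7 gives a separate henselianity argument for invariant valuation rings.

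Johnson later found a cleaner route from the infinitesimals to a valuation, through rings of finite weight [J5]. He then completed the classification in characteristic zero [J6]; see [An] for a survey. That route still rests on heavy sets and infinitesimals. I know of no earlier proof that avoids them.

### What is new

The contribution is a new proof of Theorem 1, in three steps.

* Amenability gives a global type $q$ that is finitely satisfiable in $M$ and invariant under translation by $M$. Its stabilizers, taken one formula at a time, are externally definable **subrings** of $K$ (§3).
* If one of these rings is proper, it lies in a non-trivial valuation ring with at most $n$ conjugates over $M$ (§4).
* Otherwise $q$ is invariant under all translations, and generic hyperplane sections show that $K$ has finite Morley rank (§5).

These steps replace Sections 3–10 of [J1]. Our valuation ring is externally definable, so Theorem 2 applies to it directly. Finite dp-rank enters only through NIP and two elementary lemmas; even subadditivity of dp-rank is not needed. No result of [J1] or its sequels is used. We do not reprove the later characteristic-zero classification.

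Several ingredients have precedents. Invariant measures were used to look for valuations in [DHK]. Lemma 7 is a concrete instance of the principle that types in the support of an invariant measure are $G^{00}$-invariant (see [CS]). The arguments about generators of submodules in §4, and Lemma 4, follow [J5, J7]. Step 1 of §5 is standard for groups with finitely satisfiable generics [HPP]. The proof of Theorem 2 is a streamlined form of Johnson's. The deduction of Corollary 3(b) from 3(a) is that of Halevi, Hasson and Jahnke [HHJ], which [J1] also uses.

## 2. Preliminaries

A *pattern of depth $d$* (an ict-pattern) in a structure $K$ consists of $d$ uniformly definable families of subsets of $K$ with the following property. For every finite $N$, one can choose sets $X_{i,k}$ ($k<N$) from the $i$-th family, and elements $a_\eta\in K$ for all functions $\eta:d\to N$, so that
$$a_\eta\in X_{i,k}\iff k=\eta(i).$$
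The *dp-rank* of $K$ is the supremum of the depths of patterns. It depends only on the theory, and it is at least $1$ if $K$ is infinite. Finite dp-rank implies NIP [Si, Ch. 4].

A subset of $K^d$ is *externally definable* if it is the trace of a set definable in an elementary extension. The expansion of $K$ by all such sets is denoted $K^{\mathrm{Sh}}$.

Besides basic model theory and amenability of solvable groups, Theorems 1 and 2 use the following standard facts.

* **Shelah** [Si, 3.23–3.24]. If $K$ is NIP, then $K^{\mathrm{Sh}}$ eliminates quantifiers and is NIP. Hence a pattern in $K^{\mathrm{Sh}}$ gives one in an elementary extension of $K$, and the two structures have the same dp-rank.
* **Sauer–Shelah** [Si, Ch. 6]. In an NIP structure, the number of traces of a uniformly definable family on an $r$-element set is bounded by a polynomial in $r$.
* **Baldwin–Saxl** [Si, Ch. 2]. For a uniformly definable family of subgroups in an NIP structure, there is $N$ such that every finite intersection of members is an intersection of at most $N$ of them.
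* **Kaplan–Scanlon–Wagner** [KSW, 4.3–4.4]. On an infinite NIP field of characteristic $p$, the map $\wp(x)=x^p-x$ is surjective. Such a field has no finite separable extension of degree divisible by $p$.
* **Valuation theory** [EP, §§3.1–3.2]. A subring of a field that is not itself a field lies in a non-trivial valuation ring (Chevalley). For finitely many pairwise incomparable valuation rings $\mathcal O_i$ of a field, the map $\bigcap\mathcal O_i\to\prod\mathcal O_i/\mathfrak m_i$ is onto (weak approximation). Distinct extensions of a valuation ring to an algebraic extension are incomparable.

**Lemma 4.** *If $K$ is NIP, a directed union $U$ of sets uniformly definable in $K^{\mathrm{Sh}}$ is externally definable in $K$.*

*Proof.* By Shelah's theorem the sets have the form $\psi(K,b,e)$, where $e$ is a fixed tuple in an elementary extension. By directedness, the conditions $\psi(a,y,e)$ for $a\in U$ and $\neg\psi(a,y,e)$ for tuples $a$ from $K$ outside $U$ are finitely satisfiable. A realization gives an external definition of $U$. ∎

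In the next two lemmas, $K$ is an infinite field of dp-rank $n<\infty$.

**Lemma 5.** *Let $M\preceq K$, and let $S\supseteq M$ be a subset of $K$ definable in $K^{\mathrm{Sh}}$. Then no injection $f:S^2\to K$ is definable in $K^{\mathrm{Sh}}$.*

*Proof.* Take a pattern of depth $n$ in $K$. By elementarity, for each $N$ we can choose the sets $X_{i,k}$ so that the elements $a_\eta$ lie in $M$. The sets
$$f\big((X_{i,k}\cap S)\times S\big),\qquad f\big(S\times(X_{i,k}\cap S)\big)$$
and the elements $f(a_\eta,a_{\eta'})$ would give a pattern of depth $2n>n$ in $K^{\mathrm{Sh}}$. ∎

**Lemma 6.** *Let $S\subseteq K$ be any infinite set, and let $t_0,\dots,t_n\in K$. Let $Y_i\supseteq\sum_{j\ne i}t_jS$ be definable in $K^{\mathrm{Sh}}$, for $0\le i\le n$. Then for some $i$ there are distinct $z,z'\in S$ and $w\in\sum_{j\ne i}t_jS$ with*
$$(z-z')t_i+w\in Y_i.$$

*Proof.* Choose distinct $z_0,z_1,\ldots\in S$ and put $a_\eta=\sum_jt_jz_{\eta(j)}$. If the conclusion fails, then $a_\eta\in t_iz_k+Y_i$ exactly when $k=\eta(i)$. This is a pattern of depth $n+1$. ∎

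## 3. The stabilizer is a ring

In §§3–5, $K$, $M$ and $n$ are as in Theorem 1, although this section needs only NIP. *Small* means of size at most $|M|$. We view a type $q\in S_1(K)$ as an ultrafilter of definable subsets of $K$.

**Lemma 7.** *There is $q\in S_1(K)$ such that:*

*(i) every $X\in q$ meets $M$;*

*(ii) $X\in q\iff X+a\in q$, for all definable $X\subseteq K$ and all $a\in M$.*

*Proof.* Let $G$ be the group of maps $x\mapsto ux+v$ with $u\in M^\times$ and $v\in M$. It is solvable, hence amenable. So there is a $G$-invariant finitely additive probability measure $\mu$ on the subsets of $M$. For $X\subseteq K$, write $\mu(X)$ for $\mu(X\cap M)$. Then $d(X,Y)=\mu(X\triangle Y)$ is a $G$-invariant pseudometric.

Fix a definable $X$ and $a\in M^\times$. We claim that $d(X+a,X)=0$.

First, the orbit $\Omega=\{gX:g\in G\}$ is totally bounded, by the usual argument for VC classes. Suppose that $N$ members are pairwise at distance at least $\varepsilon$. Once $N^2(1-\varepsilon)^r<1$, a random sample of $r$ points distinguishes all of them with positive probability. So some set of $O_\varepsilon(\log N)$ points carries $N$ different traces, and Sauer–Shelah bounds $N$.

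Now fix $\varepsilon>0$ and a finite $\varepsilon$-net $Y_1,\dots,Y_\ell$ in $\Omega$. Colour each $b\in M$ by choosing, for every $i$, a net point within $\varepsilon$ of $Y_i+b$. Since $M$ is infinite, two distinct elements have the same colour. Their difference $c\neq0$ satisfies $d(Y_i+c,Y_i)\le2\varepsilon$ for all $i$. Hence $d(Y+c,Y)\le4\varepsilon$ for all $Y\in\Omega$. Taking $Y=(c/a)X$ and rescaling gives $d(X+a,X)\le4\varepsilon$. This proves the claim.

Let $q$ be any type containing all definable sets of measure $1$. It contains no set of measure $0$. This gives (i) and, by the claim, (ii). ∎

Fix such a $q$. By (i), whether $X\in q$ depends only on $X\cap M$. In particular, $q$ is $\operatorname{Aut}(K/M)$-invariant.

For a parameter-free formula $\varphi(x,y)$ with $x$ a single variable, let $\mathcal F_\varphi$ be the family of all sets
$$\{x\in K:\varphi(ux+v,c)\},\qquad u,v\in K,\quad c\in K^{|y|}.$$
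This family is closed under preimages by affine maps. Put
$$R_\varphi=\{a\in K:\ \text{for all }X\in\mathcal F_\varphi,\ \ X\in q\iff X-a\in q\}.$$
For example, if $K$ is real closed and $\varphi$ is $x>0$, then $R_\varphi$ is the convex hull of $M$.

**Proposition 8.** *$R=R_\varphi$ is a subring of $K$ containing $M$. It is $\operatorname{Aut}(K/M)$-invariant and definable in $K^{\mathrm{Sh}}$.*

*Proof.* Since $\mathcal F_\varphi$ is closed under translation, $R$ is an additive subgroup. It contains $M$ by (ii), and it is invariant because $q$ is. Realizing $q$ in an elementary extension shows that $\{(u,v,c):\varphi(ux+v,c)\in q\}$ is externally definable. So $R$ is definable in $K^{\mathrm{Sh}}$.

For multiplication, we prove
$$aM\subseteq R\ \text{ and }\ b\in R\quad\Longrightarrow\quad ab\in R.\tag{$*$}$$
Let $X\in\mathcal F_\varphi$. Choose $x\in K$ realizing $q$ over $M$, $a$, $b$ and the parameters of $X$. Put
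$$Y=\{y\in K:x+ay\in X\}\in\mathcal F_\varphi.$$
For $u\in M$ we have $au\in R$, so
$$u\in Y\iff X-au\in q\iff X\in q.$$
Thus $Y$ contains $M$ if $X\in q$, and is disjoint from $M$ otherwise. By (i),
$$Y\in q\iff X\in q.$$
Since $Y-b=\{y:x+ay\in X-ab\}$, the same argument applied to $X-ab$ gives
$$Y-b\in q\iff X-ab\in q.$$
The two left sides are equivalent because $b\in R$. Hence so are the right sides, which proves $(*)$.

Applying $(*)$ with $a\in M$ gives $MR\subseteq R$. Therefore every $a\in R$ satisfies $aM\subseteq R$, and a second application gives $RR\subseteq R$. ∎

## 4. A proper stabilizer gives a valuation

**Proposition 9.** *Suppose that $R=R_\varphi\ne K$. Let $\mathcal V$ be the set of minimal members among the valuation rings of $K$ containing $R$. Then $1\le|\mathcal V|\le n$. Each $\mathcal O\in\mathcal V$ is non-trivial and externally definable, and is invariant over $M$ together with at most $|\mathcal V|-1$ further elements.*

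*Proof.* The ring $R$ is not a field. Otherwise, for $t\notin R$, the map $(x,y)\mapsto x+ty$ would be injective on $R^2$, contrary to Lemma 5. So $R$ lies in a non-trivial valuation ring. The intersection of a chain of valuation rings is a valuation ring. By Zorn's lemma, $\mathcal V$ is therefore non-empty, and its members are non-trivial.

Next we show:
$$\text{among any }t_0,\dots,t_n\in K,\text{ some }t_i\text{ lies in }\sum_{j\ne i}Rt_j.\tag{$\dagger$}$$
Apply Lemma 6 with $S=M$ and $Y_i=\sum_{j\ne i}Rt_j$. It gives $(z-z')t_i\in Y_i$ for some $i$, with $z-z'\in M^\times\subseteq R^\times$. Hence $t_i\in Y_i$.

Suppose that $\mathcal O_0,\dots,\mathcal O_n\in\mathcal V$ are distinct. They are pairwise incomparable. By weak approximation, choose $t_i$ with residue $1$ at $\mathcal O_i$ and residue $0$ at the others. Then $\sum_{j\ne i}Rt_j\subseteq\mathfrak m_i$ and $t_i\notin\mathfrak m_i$ for every $i$, contradicting $(\dagger)$. So $|\mathcal V|\le n$.

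Fix $\mathcal O\in\mathcal V$. For each other $\mathcal O'\in\mathcal V$, choose an element of $\mathcal O\setminus\mathcal O'$. The group $\operatorname{Aut}(K/M)$ permutes $\mathcal V$, so any member of it that fixes the chosen elements preserves $\mathcal O$.

Finally, $\mathcal O$ is the directed union of its finitely generated $R$-submodules. By $(\dagger)$, each has the form $Rt_1+\dots+Rt_n$. So $\mathcal O$ is externally definable by Lemma 4. ∎

## 5. Full stabilizers give finite Morley rank

**Proposition 10.** *If $R_\varphi=K$ for every $\varphi$, then $K$ has Morley rank at most $n$.*

*Proof.* The hypothesis says that $q$ is invariant under all translations.

**Step 1: generic tuples.** For definable $X\subseteq K$,
$$X\in q\iff\text{finitely many translates of }X\text{ cover }K.\tag{$\ddagger$}$$
Indeed, if $X\in q$, then every $X-a$ lies in $q$ and so meets $M$. Hence $K=\bigcup_{u\in M}(X-u)$, and saturation gives a finite subcover. Conversely, one member of any finite cover lies in $q$, and $q$ is translation invariant.

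By $(\ddagger)$, $q$ contains no finite set and is invariant under all affine bijections of $K$. Also, for a parameter-free formula $\theta$, both $\{c:\theta(x,c)\in q\}$ and its complement are unions of $\emptyset$-definable sets. By saturation, both are $\emptyset$-definable. So $q$ is a $\emptyset$-definable type.

Below, $A$ always denotes a small set containing $M$. Call $(t_1,\dots,t_k)$ *generic over $A$* if each $t_i$ realizes $q$ over $At_1\dots t_{i-1}$. Such tuples exist by saturation. Since $q$ is definable, they all have the same type over $A$.

Every permutation of a generic tuple is generic. By considering adjacent transpositions, it suffices to check this for a generic pair $(a,b)$. If $(b,a)$ is not generic, there is a formula $\theta$ over $A$ such that $b$ lies in the $Aa$-definable set
$$\{y:\theta(a,y)\text{ holds and }\theta(x,y)\notin q\}.$$
This set then belongs to $q$, so it contains some $u\in M$. That contradicts the fact that $a$ realizes $q$ over $A$.

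**Step 2: every infinite set generates in $n$ steps.** Let $Z\subseteq K$ be infinite and $A$-definable. Let $m(Z)$ be the least $m$ such that
$$t_1Z+\dots+t_mZ\in q\qquad\text{for }(t_1,\dots,t_m)\text{ generic over }A.$$
The condition does not depend on the choice of $A$ or of the generic tuple. It fails for $m=0$, where the sum is $\{0\}$. We claim that it holds for $m=n$, so that $1\le m(Z)\le n$.

Enlarge $A$ to contain a countably infinite set $S\subseteq Z$. Let $(t_0,\dots,t_n)$ be generic over $A$, and apply Lemma 6 with $Y_i=\sum_{j\ne i}t_jZ$. For some $i$ we obtain an element $(z-z')t_i+w\in Y_i$. Here $Y_i$, $w$ and $z-z'\ne0$ are all definable over $B=A\cup\{t_j:j\ne i\}$. By Step 1, $t_i$ realizes $q$ over $B$, and so does its affine image $(z-z')t_i+w$. Hence $Y_i\in q$, as claimed.

**Step 3: a strongly minimal set.** Choose an infinite definable $Z\subseteq K$ with $m=m(Z)$ maximal. Shrinking $Z$ cannot decrease $m(Z)$. So $m(Z')=m$ for every infinite definable $Z'\subseteq Z$.

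For $c=(t_1,\dots,t_m,s)$, define the "hyperplane section"
$$H_c=\{z\in Z:\ s-t_mz\in t_1Z+\dots+t_{m-1}Z\}.$$
Suppose that $Z$ is $A$-definable and $c$ is generic over $A$. Then:

* **(a) $H_c$ contains no element of $A$.** For $z\in A$, the element $s-t_mz$ realizes $q$ over $At_1\dots t_m$. But $t_1Z+\dots+t_{m-1}Z\notin q$, by the definition of $m(Z)$.
* **(b) $H_c$ meets every infinite $A$-definable $Z'\subseteq Z$.** Since $m(Z')=m$, the set $t_1Z'+\dots+t_mZ'$ lies in $q$. So $s=\sum t_jz_j$ with all $z_j\in Z'$, and then $z_m\in H_c$.

Suppose that $Z$ has no strongly minimal definable subset. By saturation, every infinite definable subset of $Z$ then splits into two infinite definable sets. It therefore contains an infinite sequence of pairwise disjoint infinite definable sets.

Given infinite definable sets $Z_1,\dots,Z_r\subseteq Z$, choose such a sequence in each. Take $A$ over which $Z$ and all members of these sequences are defined, and which contains infinitely many elements of each $Z_i$. Let $c$ be generic over $A$. Each $Z_i\setminus H_c$ is infinite by (a), and each $Z_i\cap H_c$ is infinite by (b).

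Starting from $Z$ and iterating, we obtain $c_1,c_2,\dots$ such that $H_{c_1},\dots,H_{c_k}$ cut $Z$ into $2^k$ infinite pieces, for every $k$. This contradicts NIP. So $Z$ contains a strongly minimal set $D$.

**Step 4: conclusion.** Since $m(D)=m$, some set $X=t_1D+\dots+t_mD$ lies in $q$. It is a definable image of $D^m$, which has Morley rank $m$. So $X$ has Morley rank at most $m$. By $(\ddagger)$, finitely many translates of $X$ cover $K$. Hence $K$ has Morley rank at most $m\le n$. ∎

## 6. Henselianity

**Lemma 11.** *Let $\mathcal O_1,\mathcal O_2$ be valuation rings of a field $L$ of characteristic $p>0$. If $(L,\mathcal O_1,\mathcal O_2)$ is NIP, then they are comparable.*

*Proof.* Suppose not. Then $L$ is infinite, so $\wp:L\to L$ is onto. Let $k$ be the algebraic closure of $\mathbb F_p$ in $L$. The map $\wp:k\to k$ is onto and not injective, so $k$ is infinite. Both valuation rings contain $k$, so $J=\mathfrak m_1\cap\mathfrak m_2$ is a $k$-vector space.

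If $\wp(y)\in J$, then $y$ lies in each $\mathcal O_i$, and both residues of $y$ lie in $\mathbb F_p$. So $J$ has index at most $p^2$ in $\wp^{-1}(J)$. Applying $\wp$ shows that $H=\wp(J)$ has finite index in $J$.

The groups $aH$, for $a\in k^\times$, all have this same index in $J$. By Baldwin–Saxl, their finite intersections have bounded index. Hence $\bigcap_{a\in k^\times}aH$ has finite index in $J$. It is also a $k$-subspace, and $k$ is infinite, so it equals $J$. Therefore $\wp(J)=J$.

By weak approximation, choose $e\in\mathfrak m_1\cap(1+\mathfrak m_2)$. Then $\wp(e)\in J$, so $\wp(e)=\wp(y)$ for some $y\in J$. Now $e-y\in\mathbb F_p\cap\mathfrak m_1=\{0\}$. Thus $e=y\in\mathfrak m_2$, a contradiction. ∎

**Proof of Theorem 2.** Let $(K,\mathcal O)$ be NIP of positive characteristic. Let $\mathcal O_1,\mathcal O_2$ extend $\mathcal O$ to an extension $L$ of finite degree $d$, which we identify with $K^d$.

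A finitely generated torsion-free module over a valuation ring is free. So each $\mathcal O_i$ is a directed union of modules of the form $\mathcal Ob_1+\dots+\mathcal Ob_d$. By Lemma 4, it is externally definable in $(K,\mathcal O)$. Hence $(L,\mathcal O_1,\mathcal O_2)$ is NIP. By Lemma 11, the two extensions are comparable, and therefore equal. Thus $\mathcal O$ extends uniquely to every finite extension, which means that it is henselian. ∎

**Proof of Theorem 1.** If every $R_\varphi$ equals $K$, apply Proposition 10. Otherwise take $\mathcal O\in\mathcal V$ as in Proposition 9.

In the second case, suppose that the characteristic is positive. All members of $\mathcal V$ are definable in the NIP structure $K^{\mathrm{Sh}}$. So $\mathcal O$ is henselian by Theorem 2. Moreover $|\mathcal V|=1$ by Lemma 11, so $\mathcal O$ is $\operatorname{Aut}(K/M)$-invariant. ∎

## 7. The classification

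As in [J1], the remaining deductions use known results, which we state.

* **(F1)** An infinite field of finite Morley rank is algebraically closed [Ma].
* **(F2)** Suppose that a field is neither separably closed nor real closed, and is elementarily equivalent to a field with a non-trivial henselian valuation. Then it has a non-trivial definable valuation [JK, §5].
* **(F3)** Every field has a henselian valuation, possibly trivial, whose residue field is separably closed or has no non-trivial henselian valuation [EP, §4.4].
* **(F4)** A henselian valuation on an NIP field is externally definable if its residue field is not separably closed [Ja].
* **(F5)** A henselian defectless valued field of characteristic $p$, with algebraically closed residue field and $p$-divisible value group $\Gamma$, is elementarily equivalent to $\mathbb F_p^{\mathrm{alg}}((t^\Gamma))$. This is a case of the Ax–Kochen–Ershov principle for tame fields [Ku].
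* **(F6)** The value group of a henselian valuation on a dp-finite field is dp-finite [HH]. If $\Gamma$ is $p$-divisible and dp-finite, then $\mathbb F_p^{\mathrm{alg}}((t^\Gamma))$ is dp-finite [HHJ, proof of Proposition 3.9 and Remark 3.10].

**Proof of Corollary 3(a).** The field $K$ is perfect. Otherwise, for some $t$ that is not a $p$-th power, the map $(x,y)\mapsto x^p+ty^p$ would contradict Lemma 5 with $S=M=K$.

Suppose that $K$ is not algebraically closed. Then it is not separably closed. By (F1) and Theorem 1, a sufficiently saturated elementary extension of $K$ has a non-trivial henselian valuation. By (F2), $K$ has a non-trivial definable valuation. It is henselian by Theorem 2. ∎

**Proof of Corollary 3(b).** The "if" direction is in (F6). Conversely, let $K$ be dp-finite. Take a valuation $v$ as in (F3), with residue field $k$ and value group $\Gamma$. Since $K$ is perfect, $k$ is perfect and $\Gamma$ is $p$-divisible. Surjectivity of $\wp$ passes from $K$ to $k$, so $k$ is infinite.

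Suppose that $k$ is not algebraically closed. By (F4), $v$ is definable in $K^{\mathrm{Sh}}$. Patterns in $k$ then lift to patterns in $K^{\mathrm{Sh}}$, so $k$ is dp-finite. By part (a), $k$ has a non-trivial henselian valuation, contrary to the choice of $v$. So $k$ is algebraically closed.

By perfection and Kaplan–Scanlon–Wagner, every finite extension of $K$ has degree prime to $p$. By Ostrowski's lemma, the defect of such an extension is a power of $p$ dividing the degree. So $v$ is defectless. Now (F5) gives $K\equiv\mathbb F_p^{\mathrm{alg}}((t^\Gamma))$, and $\Gamma$ is dp-finite by (F6). ∎
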